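\documentclass[amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Teu}{\mathcal{O}}

\begin{document}

\title{Exact Soft Modes and Logarithmic Corrections to Kerr Thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\frac32\log T$ correction to the entropy of a cold Kerr black hole comes from zero modes of its throat, whose lifting has so far been computed perturbatively in the temperature. We treat the full Kerr geometry at arbitrary temperature. In a gauge adapted to its conformally K\"ahler structure, the graviton kinetic operator is the generator of time translations plus the square of a first-order operator. The Schwarzian modes extend to explicit off-shell eigenmodes with eigenvalue exactly $2\pi nT$. They form one of five towers, which we classify, and the rest of the kinetic operator reduces off shell to Teukolsky operators. On a closed conformally K\"ahler Einstein manifold this expresses the graviton determinant, up to local terms and a finite-dimensional factor, as a single Teukolsky determinant times a finite product of frequencies. For Kerr we obtain the complete list of normalizable throat zero modes, including the rotational modes that harmonic gauge fails to accommodate. Under the usual assumption that such modes account for all $\log T$ terms, the one-loop factor scales as $T^2$ at fixed angular velocity and as $T^{3/2}$ at fixed spin.
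\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kerr black hole of spin $J$ keeps the classical entropy $S_0=2\pi J$ as its temperature goes to zero. No symmetry protects so large a degeneracy, and one expects quantum effects to remove it. For charged black holes they do, because the long throat supports gravitational fluctuations whose action vanishes with the temperature \cite{IT,IMT,BS}.

The corresponding calculation for Kerr was carried out by Kapec, Sheta, Strominger and Toldo \cite{KSST} and by Rakic, Rangamani and Turiaci \cite{RRT}. The Near-Horizon Extreme Kerr (NHEK) geometry has a tower of normalizable Schwarzian zero modes \cite{Sen}. The leading thermal correction to the throat metric gives them the eigenvalues
\begin{equation}\label{old}
\delta\Lambda_n=\frac{3nT}{64J^{1/2}}\;,\qquad n\geq2\;,
\end{equation}
and the regularized product over $n$ yields $Z\sim T^{3/2}e^{S_0}$. This first-order result has since been extended to large classes of black holes \cite{MPRZ,PZZ,CL}.

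Less is known outside the throat. Off-shell Schwarzian modes of the full geometry have been found analytically for BTZ and numerically for static four-dimensional black holes \cite{KMRRT}, and the BTZ determinant has been analyzed through its quasinormal modes \cite{KLT}. For rotating black holes in four dimensions, recent work starts from the separated Teukolsky equation, either taking its determinant to be that of the graviton \cite{ABT} or expanding its solutions to all orders in $T$ \cite{CDMR}. That equation governs on-shell curvature perturbations, so its relation to the off-shell integral over metrics requires a derivation.

There is also a difficulty inside the throat. The axial symmetry should give a second, rotational tower of zero modes, but no smooth representative exists in harmonic gauge \cite{RRT}. The cause is a failure of that gauge on Ricci-flat throats \cite{KMRRT} (see also \cite{BGS}). Thermodynamics suggests that this tower contributes $\frac12\log T$ at fixed angular velocity, but to our knowledge this has not been obtained from the four-dimensional Kerr modes.

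In this paper we address these questions together, using the fact that the Kerr metric becomes K\"ahler when multiplied by $u^2=(r+ia\cos\theta)^{-2}$ \cite{Flaherty,Derdzinski}. We choose a gauge in which the fluctuation is a deformation $A_{ij}$ of the complex structure. At every temperature its kinetic operator turns out to be
\begin{equation}\label{introK}
\Lie_{\partial_t}+N^\dagger N\;,
\end{equation}
where $NA$ is the linearized obstruction to integrability. Integrable deformations are therefore exact eigenmodes, and the eigenvalue is their frequency. Those that are not cancelled by ghosts form five towers,
\begin{equation}\label{introTowers}
\omega=2\pi nT\ \ (n\geq2)\;,\qquad \omega=2\pi nT-im\Omega\ \ (n\geq1,\ m=0,\pm1)\;,\qquad \omega=2\pi nT\ \ (n\geq1)\;.
\end{equation}
The first is the Schwarzian tower and reproduces \eqref{old}, including its coefficient. The next three are rotational, and the last becomes pure gauge in the throat. On the remaining fluctuations, \eqref{introK} reduces to the Teukolsky operators of spin one and two.

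Several ingredients come from earlier work. The description of the Teukolsky operator as a K\"ahler Laplacian is developed in \cite{Araneda,AAD,GKS}. The weighted inner product that we use on deformations of the complex structure appears in the moment map picture of \cite{AM,Lahdili}, and the Einstein Hessian on conformally K\"ahler metrics was studied in \cite{BO}. The role of $\Lie_{\partial_t}$ is suggested by the identity of Aksteiner, Andersson and B\"ackdahl \cite{AAB}. The cancellation of modes down to an index is familiar from localization \cite{Pestun}.

The results below have different status. The operator identities \eqref{linE} and \eqref{key}, the classification \eqref{towers} and the list of throat zero modes are exact. The determinant formula \eqref{closed} is derived on closed manifolds and holds up to local terms, as is usual for changes of gauge and measure. For Kerr itself we do not compute the factors associated with the outer boundary, nor the effect of the non-normalizable travelling waves responsible for superradiance. To extract $\log T$ we assume, as in \cite{KSST,RRT}, that it comes only from modes that become normalizable zero modes of the throat, and we use the known $\frac12\log T$ of a Maxwell field.

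Section \ref{sec:kerr} describes the K\"ahler structure of Kerr and its throat. Section \ref{sec:action} derives the quadratic action and the one-loop determinant. Section \ref{sec:soft} constructs the soft modes and computes the logarithmic correction. Appendix \ref{app} tests the determinant against two known results. We set $G_N=1$.

\section{Kerr as a K\"ahler Geometry}\label{sec:kerr}

With $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$, the Kerr metric can be written
\begin{equation}
\begin{gathered}
g=\frac{\Delta}{\Sigma}\,e^1\tilde e^1+\frac{\sin^2\theta}{\Sigma}\,e^2\tilde e^2\;,\\
e^1=dt-a\sin^2\theta\,d\phi+\frac{\Sigma}{\Delta}dr\;,\qquad
e^2=\frac{\Sigma}{\sin\theta}d\theta+i\left[(r^2+a^2)d\phi-a\,dt\right].
\end{gathered}
\end{equation}
A tilde denotes the image under the isometry $(t,\phi)\to(-t,-\phi)$. We take $0\leq a<M$ and write $\kappa=2\pi T$ and $\Omega=a/(r_+^2+a^2)$. On the Euclidean section, $\tau=i\kappa t$ and $\varphi=\phi-\Omega t$ are real with period $2\pi$. A mode $e^{-in\tau+im\varphi}$ is an eigenfunction of $\xi=\partial_t$ with eigenvalue
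\begin{equation}\label{freq}
\omega=2\pi nT-im\Omega\;,
\end{equation}
which we call its frequency.

We declare $e^1,e^2$ to be of type $(1,0)$ and $\tilde e^1,\tilde e^2$ to be of type $(0,1)$. The first pair is spanned by the differentials of
\begin{equation}\label{zw}
z=e^{\kappa(t+r_*+ia\cos\theta)}\;,\qquad w=\tan\frac\theta2\;e^{i\varphi+\Omega a\cos\theta+i\vartheta(r)}\;,
\end{equation}
where $r_*'=(r^2+a^2)/\Delta$ and $\vartheta'=(a-\Omega(r^2+a^2))/\Delta$. The second pair is spanned by $d\tilde z,d\tilde w$. The function $|z|=e^{\kappa r_*}$ increases with $r$ and vanishes at the horizon like the proper distance. The function $|w|$ increases from $0$ to $\infty$ with $\theta$, because $\Omega a<1$. Hence $(z,w)$ maps the region $r<R$ of the Euclidean section diffeomorphically onto a disc times $\mathbb{P}^1$, and so does $(\tilde z,\tilde w)$.

Now define
\begin{equation}
\gamma=u^2g\;,\qquad u=\frac{1}{r+ia\cos\theta}\;,\qquad \mu=(a-ir\cos\theta)\,u\;.
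\end{equation}
The fundamental two-form of $\gamma$ is closed,
\begin{equation}
\frac{u^2}{2}\left(\frac{\Delta}{\Sigma}\,e^1\wedge\tilde e^1+\frac{\sin^2\theta}{\Sigma}\,e^2\wedge\tilde e^2\right)=du\wedge dt-d\mu\wedge d\phi\;,
\end{equation}
so $\gamma$ is K\"ahler. For $a\neq0$ it is complex and $\tilde z$ is not the conjugate of $z$, but this does not affect the local identities of K\"ahler geometry. Its scalar curvature is $s=-6u^{-3}\Box_gu=12Mu$. The functions $u$ and $\mu$ are Killing potentials for $\partial_t$ and $\partial_\phi$. The potential for the horizon generator is proportional to
\begin{equation}
\mu_H=r_+-(r_+^2+a^2)(u-\Omega\mu)=(r-r_+)(r_+-ia\cos\theta)\,u\;.
\end{equation}

\subsection{The NHEK Throat}

Let $r_0=J^{1/2}$, set $r=r_++2\kappa r_0^2(\cosh\eta-1)$, and send $T\to0$. The metric becomes
\begin{equation}\label{nhek}
g=J(1+\cos^2\theta)\left(d\eta^2+\sinh^2\eta\,d\tau^2+d\theta^2\right)+\frac{4J\sin^2\theta}{1+\cos^2\theta}\left(d\varphi-i(\cosh\eta-1)d\tau\right)^2 .
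\end{equation}
With a suitable integration constant in $r_*$, the quantities above tend to
\begin{equation}\label{limits}
\begin{gathered}
z=\tanh\frac\eta2\,e^{-i\tau}\;,\qquad u=\frac{1}{r_0(1+i\cos\theta)}\;,\qquad \mu=2r_0u-1\;,\\
\frac{\mu_H}{2\kappa r_0^2}=\mu\,(\cosh\eta-1)\;,\qquad \xi=-\Omega\,\partial_\varphi\;.
\end{gathered}
\end{equation}
In particular, every axisymmetric mode of the throat has zero frequency.

\section{The Graviton Determinant at Finite Temperature}\label{sec:action}

In this section $g=u^{-2}\gamma$ is any four-dimensional Einstein metric, $\mathrm{Ric}(g)=\Lambda g$, with $\gamma$ K\"ahler. Curvatures and covariant derivatives are those of $\gamma$. The indices $i,j,k,l$ are holomorphic, and we write
\begin{equation}
\nabla^k=\gamma^{k\bar l}\nabla_{\bar l}\;,\qquad u_k=\nabla_ku\;,\qquad u^k=\nabla^ku\;,\qquad u^k_j=\nabla^k\nabla_ju\;.
\end{equation}
Let $K$ be the bundle of $(2,0)$-forms. We use the parallel tensors $\epsilon^{ij}$ and $\epsilon_{ij}$, valued in $K$ and $K^{-1}$, with $\epsilon^{lj}\epsilon_{ki}=\delta^l_k\delta^j_i-\delta^l_i\delta^j_k$. Holomorphic derivatives commute. On a $(1,0)$-form $V$ and a section $\alpha$ of $K$,
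\begin{equation}\label{comm}
[\nabla^k,\nabla_k]V_j=[\nabla^k,\nabla_j]V_k=R^k_jV_k\;,\qquad [\nabla^k,\nabla_j]\alpha=R^k_j\alpha\;,\qquad R^k_k=\frac s2\;.
\end{equation}

The conformal transformation of the Ricci tensor reads
\begin{equation}\label{conf}
\mathcal{E}_{ab}\equiv\mathrm{Ric}(g)_{ab}-\Lambda g_{ab}=R_{ab}+\frac2u\nabla_a\nabla_bu+\left(\frac{\nabla^2u}{u}-\frac{3|\nabla u|^2+\Lambda}{u^2}\right)\gamma_{ab}\;.
\end{equation}
On the background the bracket equals $-\lambda/u$, where
\begin{equation}\label{bg}
\nabla_i\nabla_ju=0\;,\qquad uR^k_j+2u^k_j=\lambda\,\delta^k_j\;,\qquad \lambda=\frac{us}{4}+u^k_k\;.
\end{equation}
The divergence of the middle equation, together with $\nabla_ju^k_k=-R^k_ju_k$, gives $s=cu$ for a constant $c$ \cite{Derdzinski}. We assume $c\neq0$. The vector field $\xi=u_k\nabla^k-u^k\nabla_k$ is Killing. For Kerr $c=12M$, and evaluating $\xi$ on \eqref{zw} and their partners gives $\xi=\partial_t$.

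\subsection{The Quadratic Action}

A general fluctuation of $g=u^{-2}\gamma$ consists of
\begin{equation}
\delta\gamma_{ij}=A_{ij}\;,\qquad \delta\gamma_{\bar i\bar j}=\tilde A_{\bar i\bar j}\;,\qquad \delta\gamma_{i\bar j}=B_{i\bar j}\;,\qquad \delta u=\sigma\;,
\end{equation}
with $B$ traceless, so that $B$ may be regarded as an anti-self-dual two-form. Write the generator of a diffeomorphism as $v_i=\alpha_i$, $v_{\bar i}=-\alpha_{\bar i}$. Then $\delta B=-d_-\alpha$, where $d_\pm\alpha$ are the self-dual and anti-self-dual parts of $d\alpha$. We use this freedom to set $B=0$. The residual transformations with $\alpha=d\chi$ are the Hamiltonian diffeomorphisms,
\begin{equation}\label{ham}
\delta A=2D\chi\;,\qquad \delta\tilde A=-2\tilde D\chi\;,\qquad \delta\sigma=-\xi\chi\;,\qquad (D\chi)_{ij}\equiv\nabla_i\nabla_j\chi\;.
\end{equation}

The $ij$ component of \eqref{conf} does not involve $\tilde A$ at first order. Its variation is
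\begin{equation}
u\,\delta\mathcal{E}_{ij}=u\,\delta R_{ij}-2\,\delta\Gamma^a_{ij}\nabla_au-\lambda A_{ij}+2(D\sigma)_{ij}\;.
\end{equation}
Define $S_{kij}=\nabla_kA_{ij}-\nabla_{(i}A_{j)k}$. The standard variation formulas, with \eqref{comm} and \eqref{bg}, give
\begin{equation}
\begin{aligned}
\delta R_{ij}&=\nabla^k\nabla_{(i}A_{j)k}-\tfrac12(\nabla^k\nabla_k+\nabla_k\nabla^k)A_{ij}=-\nabla^kS_{kij}+R^k_{(i}A_{j)k}\;,\\
2\,\delta\Gamma^a_{ij}\nabla_au&=-2u^kS_{kij}+u^k\nabla_kA_{ij}-u_k\nabla^kA_{ij}\;,\\
uR^k_{(i}A_{j)k}-\lambda A_{ij}&=-2u^k_{(i}A_{j)k}\;.
\end{aligned}
\end{equation}
The terms containing $S$ sum to $-u^3\nabla^k(u^{-2}S_{kij})$. The other terms linear in $A$ sum to
\begin{equation}
u_k\nabla^kA_{ij}-u^k\nabla_kA_{ij}-2u^k_{(i}A_{j)k}=\Lie_\xi A_{ij}\;.
\end{equation}
We therefore introduce
\begin{equation}\label{N}
(NA)_j=\epsilon^{ki}\nabla_kA_{ij}\;,\qquad (N^\dagger C)_{ij}=-u^3\nabla^k\!\left(u^{-2}\epsilon_{k(i}C_{j)}\right),
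\end{equation}
where $C_j$ is a $K$-valued $(1,0)$-form. These operators satisfy $ND=0$ and commute with $\Lie_\xi$. They are adjoint for the pairings
\begin{equation}\label{pairing}
\langle\tilde A,A\rangle=\int\!\sqrt\gamma\,u^{-3}\tilde A^{ij}A_{ij}\;,\qquad \langle\tilde C,C\rangle=\int\!\sqrt\gamma\,u^{-2}\tilde C^jC_j\;.
\end{equation}
The linearized Einstein operator is then
\begin{equation}\label{linE}
u\,\delta\mathcal{E}_{ij}=\left(\Lie_\xi A+N^\dagger NA+2D\sigma\right)_{ij}\;.
\end{equation}
This is invariant under \eqref{ham}, as it must be. As a second check, take $a=0$ and $\delta g=F(v)\,dv^2/r$ with $v=t+r_*$. Then $NA=0$, and \eqref{linE} is the Vaidya equation $\delta R_{vv}=F'/r^2$.

The quadratic part of the Euclidean action is $I_2=\frac{1}{32\pi}\int\!\sqrt g\,\delta g^{ab}\delta(G_{ab}+\Lambda g_{ab})$, with the indices of $\delta g_{ab}$ raised by $g$. Equation \eqref{linE}, its partner and the symmetry of the Hessian fix every term containing $A$ or $\tilde A$. The remaining term is the usual action of the conformal mode. Thus
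\begin{equation}\label{action}
\begin{aligned}
16\pi I_2={}&\langle\tilde A,(\Lie_\xi+N^\dagger N)A\rangle+2\langle\tilde A,D\sigma\rangle+2\langle\tilde D\sigma,A\rangle\\
&-\int\!\sqrt g\left(6\,|d(\sigma/u)|_g^2-8\Lambda(\sigma/u)^2\right).
\end{aligned}
\end{equation}
At nonzero frequency, \eqref{ham} can be used to set $\sigma=0$. The kinetic operator is then \eqref{introK}, and the ghost operator is $\Lie_\xi$ acting on scalars.

\subsection{Reduction to the Teukolsky Operator}

The map $N$ intertwines $\Lie_\xi+N^\dagger N$ with $\Lie_\xi+NN^\dagger$, so we next study the latter. Consider the complex $K\to K\otimes\Lambda^{1,0}\to K^2$ and its unweighted adjoint,
\begin{equation}
(\partial\alpha)_j=\nabla_j\alpha\;,\quad \partial C=\epsilon^{kj}\nabla_kC_j\;,\qquad \partial^\dagger C=-\nabla^kC_k\;,\quad(\partial^\dagger\psi)_j=-\nabla^k(\epsilon_{kj}\psi)\;.
\end{equation}
We claim that
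\begin{equation}\label{key}
\Lie_\xi+NN^\dagger=u^2\,Y\;,\qquad Y\equiv\tfrac12\,\partial\,u^{-1}\partial^\dagger+\partial^\dagger u^{-1}\partial+\frac c4\;.
\end{equation}
To prove this, put $C=u^2E$. From \eqref{N} and the definition of the Lie derivative,
\begin{equation}
\begin{aligned}
(NN^\dagger C)_j&=-\nabla_k(u^3\nabla^kE_j)+\tfrac12\nabla_j(u^3\nabla^kE_k)\;,\\
\Lie_\xi E_j&=u_k\nabla^kE_j-u^k\nabla_kE_j-u^k_jE_k-u^k_kE_j\;.
\end{aligned}
\end{equation}
Expanding the two sides of \eqref{key} gives
\begin{equation}
\begin{aligned}
u^{-3}\left[(\Lie_\xi+NN^\dagger)C\right]_j&=-\nabla_k\nabla^kE_j+\tfrac12\nabla_j\nabla^kE_k+u^{-1}\left(F_j-u^k_jE_k-u^k_kE_j\right),\\
u^{-1}\left[(Y-\tfrac c4)C\right]_j&=-\nabla^k\nabla_kE_j+\nabla^k\nabla_jE_k-\tfrac12\nabla_j\nabla^kE_k+u^{-1}\left(F_j+u^k_jE_k-2u^k_kE_j\right),
\end{aligned}
\end{equation}
with the same first-order term $F_j=-2u_k\nabla^kE_j-u^k\nabla_kE_j+\frac32u_j\nabla^kE_k$ in both lines. By \eqref{comm} and \eqref{bg}, the first line minus the second is
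\begin{equation}
\begin{aligned}
&[\nabla^k,\nabla_k]E_j-[\nabla^k,\nabla_j]E_k+u^{-1}\left(u^k_kE_j-2u^k_jE_k\right)\\
&\qquad=\frac s2E_j-u^{-1}\left(uR^k_j+2u^k_j\right)E_k+u^{-1}u^k_kE_j=\frac s4E_j\;.
\end{aligned}
\end{equation}
Since $s=cu$, this establishes \eqref{key}.

The operator $Y$ is a constant plus a weighted Hodge Laplacian, so it preserves the Hodge decomposition. We have $\partial^\dagger\partial=-\nabla_k\nabla^k-s/2$ on $K$ and $\partial\partial^\dagger=-\nabla_k\nabla^k$ on $K^2$. Hence
\begin{equation}\label{inter}
\partial^\dagger Y=\tfrac12\,\Teu_1u^{-1}\partial^\dagger\;,\qquad \partial\,Y=\Teu_2\,u^{-1}\partial\;,
\end{equation}
where
\begin{equation}
\Teu_1=-\nabla_k\nabla^k\ \text{ on }K\;,\qquad \Teu_2=-\nabla_k\nabla^k+\frac s4\ \text{ on }K^2\;.
\end{equation}
Equivalently, $2\Teu_p=-\nabla^2+\frac16(1+2p^2)s$. These are the Teukolsky operators of spin $p=1,2$ in the K\"ahler frame \cite{Araneda,AAD,GKS}. No equation of motion has been imposed on the fluctuation.

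\subsection{The One-Loop Determinant}

We first evaluate the Gaussian integral on a closed Riemannian manifold with $u,s>0$. Examples are the Page and Chen--LeBrun--Weber metrics and the positive K\"ahler--Einstein metrics. Changing the gauge or the ultralocal measure, or multiplying a kinetic operator by a function, changes $\log Z$ by the integral of a local density (see e.g.\ \cite{Schwarz}). We write $\simeq$ for equality up to such terms and up to the phase from rotating negative modes.

Decompose $\alpha$ into exact and coexact parts. Fixing $B=0$ with the coexact part produces the Jacobian
\begin{equation}\label{jac}
\frac{\det'(d_-^\dagger d_-)^{1/2}}{\det'(\Delta_0)^{1/2}}\simeq\frac{1}{Z_{\rm Maxwell}}\;,
\end{equation}
where $\Delta_0$ is the scalar Laplacian. Here we used $d_-^\dagger d_-=d_+^\dagger d_+=\frac12d^\dagger d$, which follows from $\int d\alpha\wedge d\alpha=0$. The Maxwell action is conformally invariant, so $Z_{\rm Maxwell}$ can be computed with either metric. Finitely many harmonic modes of $B$ survive, all of zero frequency.

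For the remaining fields, consider the elliptic complex
\begin{equation}\label{complex}
\{\chi\}\xrightarrow{\ D\ }\{A_{ij}\}\xrightarrow{\ N\ }\{C_j\}\;.
\end{equation}
Let $h^q(\omega)$ be the dimensions of its cohomology groups at frequency $\omega$, and set $\nu=h^0-h^1+h^2$.

For $\omega\neq0$ we fix $\sigma=0$. Each scalar mode contributes a ghost factor $|\omega|$, and each mode of the complex field $A$ contributes the inverse of its eigenvalue. The modes $A=D\chi$ have eigenvalue $\omega$ and cancel all ghosts except those in $\ker D$. The other modes of $\ker N$ also have eigenvalue $\omega$, and there are $h^1$ of them. The spectrum on the complement of $\ker N$ is that of $\Lie_\xi+NN^\dagger$ with $h^2$ eigenvalues $\omega$ removed. The sector therefore contributes $|\omega|^{\nu(\omega)}/\det(\Lie_\xi+NN^\dagger)$.

For $\omega=0$, invariance of \eqref{action} under \eqref{ham} implies $D^\dagger D=\tilde D^\dagger\tilde D$. Write the exact parts of the fields as $A=D\chi$ and $\tilde A=\tilde D\tilde\chi$, with Jacobian $\det'(D^\dagger D)$. The difference $\chi-\tilde\chi$ is pure gauge. The sum appears in \eqref{action} only as a Lagrange multiplier for $D^\dagger D\sigma$, and integrating over it and $\sigma$ cancels the Jacobian. We are again left with $1/\det(NN^\dagger)$, multiplied by an integral $Z_0$ over finitely many zero-frequency modes. The factor $Z_0$ includes the inverse volume of the isometry group.

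Finally, \eqref{key} and \eqref{inter} give $\det(\Lie_\xi+NN^\dagger)\simeq\det\Teu_1\det\Teu_2$. The mismatch in harmonic modes is a power of $c/4$ whose exponent is an index, and hence a local term. Altogether,
\begin{equation}\label{general}
Z_{\text{1-loop}}\simeq\frac{Z_0}{Z_{\rm Maxwell}}\;\frac{\prod_{\omega\neq0}|\omega|^{\nu(\omega)}}{\det\Teu_1\det\Teu_2}\;.
\end{equation}
On a closed manifold there is one further cancellation. The nonzero spectrum of $d_+^\dagger d_+$ is that of half the Hodge Laplacian on self-dual two-forms. On a K\"ahler surface the latter is the direct sum of $\frac12\Delta_0$, $\Teu_1$ and the conjugate of $\Teu_1$. Thus \eqref{jac} equals $\det\Teu_1$, and
\begin{equation}\label{closed}
Z_{\text{1-loop}}\simeq\frac{Z_0}{\det\Teu_2}\prod_{\omega\neq0}|\omega|^{\nu(\omega)}\;.
\end{equation}
Up to finitely many modes, the graviton and its ghosts are equivalent to a single complex Teukolsky field.

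For Kerr we will keep the form \eqref{general}. The last cancellation uses the absence of a boundary, and in the throat $Z_{\rm Maxwell}$ has zero modes that $\Teu_1$ does not.

\section{Quantum Corrections to Kerr Thermodynamics}\label{sec:soft}

\subsection{Exact Soft Modes}

We return to Kerr at arbitrary $T>0$ and place a wall at a fixed radius $R$. By \eqref{action}, any $A$ that vanishes near the wall and obeys $NA=0$ is an exact eigenmode, with eigenvalue \eqref{freq}. It is cancelled by a ghost if $A=D\chi$ for a smooth $\chi$ that also vanishes near the wall.\footnote{Some boundary condition of this kind is needed in flat space, where the potentials \eqref{towers} decay exponentially for $r\gg1/T$. We hold $R$ fixed as $T\to0$.} The modes that survive form the compactly supported cohomology of \eqref{complex}. This statement uses only invariant subspaces, so it is unaffected by the complexity of the metric.

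To compute the cohomology, note that $\partial_i$ is the Dolbeault operator for the complex structure with coordinates $(\tilde z,\tilde w)$. On a disc or annulus times $\mathbb{P}^1$, the higher Dolbeault cohomology of both the trivial bundle and the tangent bundle vanishes. The equation $NA=0$ says that $A_i{}^{\bar k}$ is a closed one-form valued in the tangent bundle, so $A_{ij}=\nabla_iv_j$ for some $v$. The symmetry of $A$ makes $v_j$ closed, so $A=D\chi$ for a smooth function $\chi$. Near the wall $D\chi=0$. The surviving modes are therefore the solutions of $D\chi=0$ near the wall, modulo those that extend smoothly to the interior.

The equation $D\chi=0$ says that the vector field $\gamma^{j\bar k}\partial_j\chi\,\partial_{\bar k}$ has components depending only on $(\tilde z,\tilde w)$. By the same vanishing theorem, every such vector field has a potential $\chi$, unique up to a function of $\tilde z$. The vector fields on $\mathbb{P}^1$ are $\tilde w^{1-m}\partial_{\tilde w}$ with $m=0,\pm1$. Expanding in powers of $\tilde z$ and keeping the singular terms, we obtain the complete list
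\begin{equation}\label{towers}
\begin{array}{c|c|c|c}
\text{vector field}&\text{potential }\chi&\text{range}&\text{eigenvalue}\\ \hline
\tilde z^{1-n}\partial_{\tilde z}&\tilde z^{-n}\mu_H&n\geq2&2\pi nT\\
\tilde z^{-n}\tilde w^{1-m}\partial_{\tilde w}&\tilde z^{-n}\mu\ \ (\text{for }m=0)&\ n\geq1,\ m=0,\pm1\ &\ 2\pi nT-im\Omega\\
0&\tilde z^{-n}&n\geq1&2\pi nT
\end{array}
\end{equation}
The modes themselves are
\begin{equation}\label{modes}
\delta g_{ij}=u^{-2}\,\nabla_i\nabla_j\big(\rho\,\chi\big)\;,
\end{equation}
where $\rho(r)$ is any smooth function that vanishes near the horizon and equals one near the wall. Changing $\rho$ adds a mode that is cancelled by a ghost. The first tower starts at $n=2$ because $\mu_H/\tilde z$ is smooth at the horizon.

The other two cohomology groups vanish. A solution of $D\chi=0$ that is zero near the wall is zero everywhere, so $h^0=0$. For $h^2$, any $C$ can be written as $\epsilon^{ki}\nabla_kA'_{ij}$. The antisymmetric part of $A'$ has the form $\nabla_{[i}v_{j]}$, so subtracting $\nabla_iv_j$ gives $C=NA$. If $C$ vanishes near the wall, then $A=D\chi$ there, and this can be removed using a cutoff.

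The product over \eqref{towers} can now be done at all temperatures. Zeta function regularization gives $\prod_{n\geq1}(2\pi nT)^{-1}=T^{1/2}$, and therefore
\begin{equation}\label{product}
\prod\frac1\omega=2\pi T^{3/2}\times T^{1/2}\,\frac{\Omega}{2\sinh(\Omega/2T)}\times T^{1/2}\;.
\end{equation}
The three factors correspond to the three rows of \eqref{towers}. The first is the Schwarzian determinant. The second is the one-loop factor of a particle on $SO(3)$, including the Weyl denominator. It behaves as $T^{3/2}$ for $\Omega\ll T$, as expected from the spherically symmetric theory \cite{IT}, but for $\Omega\gg T$ only the $m=0$ tower contributes a power of $T$.

\subsection{The Zero Modes of the Throat}

We now find all normalizable zero modes of the operators in \eqref{general} on the geometry \eqref{nhek}.

\textbf{Teukolsky modes.} On NHEK the equation $\Teu_p\psi=0$ separates into that of a scalar on the hyperbolic plane with charge $q=p\pm im$ and weight $h$ \cite{DRS,AHMR}. The combination $h(h-1)$ is real. For $m=0$ one has $h=\ell+1$ with $\ell\geq p$. The solution regular at $\eta=0$ is hypergeometric, and its growing part has a coefficient proportional to
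\begin{equation}
\frac{1}{\Gamma(h\mp q)\,\Gamma(h\pm q+k)}\;,\qquad k\in\mathbb{Z}_{\geq0}\;.
\end{equation}
A normalizable solution therefore requires $\mathrm{Re}\,h>\frac12$ and $q-h\in\mathbb{Z}_{\geq0}$. For $m\neq0$ this would make $h(h-1)$ non-real, and for $m=0$ it would require $h\leq p$. Neither Teukolsky operator has a normalizable zero mode.

If $YC=0$ with $C$ normalizable, \eqref{inter} now forces $\partial C=\partial^\dagger C=0$, and then $C=0$ because $c\neq0$. Consequently a normalizable zero mode of $\Lie_\xi+N^\dagger N$ must satisfy $NA=0$ and $m=0$. The same argument shows that $N^\dagger$ has no normalizable kernel at $m=0$.

\textbf{Integrable modes.} In an $SL(2,\mathbb{R})$-covariant frame, an axisymmetric $A$ has components $A_{zz},A_{z\theta},A_{\theta\theta}$ of spin $2,1,0$ on the hyperbolic plane. Let $\nabla_z$ denote the covariant derivative on that plane. Covariance implies $(D\chi)_{zz}=\nabla_z\nabla_z\chi$ and puts $NA=0$ in the form
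\begin{equation}\label{odes}
\nabla_zA_{z\theta}=L_1A_{zz}\;,\qquad \nabla_zA_{\theta\theta}=L_2A_{z\theta}\;,
\end{equation}
with $L_1,L_2$ first-order operators in $\theta$. The operator $\nabla_z$ is injective on normalizable fields of spin $0$ and $1$. Hence $A_{zz}$ determines $A$, and $D$ has no normalizable kernel.

A normalizable field of spin two is a sum of three orthogonal pieces \cite{CH}: $\nabla_z\nabla_z$ of a normalizable scalar, $\nabla_z\nabla_zz^n$ with $n\geq1$, and $z^{n-2}$ with $n\geq2$. The first is removed by subtracting $D\chi$. For the second, $A_{\theta\theta}=0$ and \eqref{odes} is a pair of first-order ordinary differential equations, with at most two solutions for each $n$. For the third only $A_{zz}$ is present, and there is at most one solution.

These bounds are attained by $A=D\chi$ with
\begin{equation}\label{throat}
\chi=\mu\,z^n(\cosh\eta+n)\ \ (n\geq2)\;,\qquad \chi=\mu\,z^n\ \ (n\geq1)\;,\qquad \chi=z^n\ \ (n\geq1)\;.
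\end{equation}
To see this, note that $\mu$ and $\mu\cosh\eta$ are Killing potentials by \eqref{limits}. It follows that $D(\mu f)=\mu\,(\nabla_z\nabla_zf)\,dz^2$ for any $f(\eta,\tau)$. The first two families are therefore
\begin{equation}\label{explicit}
\delta g=J(1+\cos^2\theta)\,n(n^2-1)\,z^{n-2}dz^2\;,\qquad \delta g=J(1+\cos^2\theta)\,(\nabla_z\nabla_zz^n)\,dz^2\;.
\end{equation}
The third is built from $\partial_zz^n$ and $\nabla_z\nabla_zz^n$, so it is also normalizable. It is independent of the second because its $zz$ component lacks the factor of $\mu$.

All three families obey $\tilde D\chi=\xi\chi=0$, so by \eqref{ham} they are generated by diffeomorphisms. The first is the Schwarzian tower of \cite{Sen}. The second is generated by $z^n\partial_\varphi$ plus a normalizable vector field. It is the rotational tower, and in this gauge it is smooth. The third is generated by a normalizable vector field alone.

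These are the throat limits of the $m=0$ modes \eqref{modes}. Indeed, the functions
\begin{equation}
z^n-\rho\,\tilde z^{-n}\;,\qquad z^n(\cosh\eta+n)-\rho\,\tilde z^{-n}(\cosh\eta-n)
\end{equation}
fall off at least as fast as $e^{-\eta}$. Each mode \eqref{throat} thus differs from a combination of the modes \eqref{modes} by $D$ of a normalizable function.

\textbf{Maxwell modes.} The $(2,0)$ and $(0,2)$ parts of a closed self-dual two-form are annihilated by $\Teu_1$ and its partner. A normalizable such form is therefore a constant multiple of the K\"ahler form, and so vanishes. The reflection $\theta\to\pi-\theta$ gives the same result for anti-self-dual forms. Hence no normalizable mode obstructs the gauge $B=0$, and every normalizable solution of $d_-\alpha=0$ is closed. Modulo differentials of normalizable functions, these solutions are $dz^n$ and $d\tilde z^n$ with $n\geq1$. They generate precisely the third family in \eqref{throat} and its partner.

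\subsection{$\log T$ Corrections to the Entropy}

We first recover \eqref{old}. In terms of the physical metric, the pairing \eqref{pairing} is the usual one with an extra factor of $u$. For the Schwarzian mode \eqref{explicit}, $NA$ is of order $T$ and does not contribute to the action at first order. The norm density of this mode is proportional to $(1+x^2)\,dx$ with $x=\cos\theta$. By \eqref{action}, its action per unit of the usual norm is
\begin{equation}
\delta\Lambda_n=\frac{2\pi nT}{32\pi}\;\frac{\int_{-1}^1u\,(1+x^2)\,dx}{\int_{-1}^1(1+x^2)\,dx}=\frac{nT}{16}\cdot\frac{3}{4r_0}=\frac{3nT}{64J^{1/2}}\;.
\end{equation}
This agrees with \cite{KSST}. The numerical factor in \eqref{old} is the average of $u$ over the throat. Once $u$ is included in the measure, the eigenvalue is the Matsubara frequency, with no corrections at any order in $T$.

We now assume that only normalizable throat zero modes produce $\log T$, and collect the factors in \eqref{general}. Local terms equal $1/T$ times a function that is smooth at $T=0$, so they contain no logarithm. The Teukolsky determinants have no such zero modes and do not contribute.\footnote{In \cite{ABT} a factor $T^{3/2}$ is assigned to the Teukolsky determinant itself. We have not tried to match the normalization and regularization used there.} The towers \eqref{towers} contribute $T^{5/2}$ by \eqref{product}, along with a factor $e^{-\Omega/2T}$ that shifts the extremal energy.

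The Maxwell zero modes are lifted at order $T$ and give $Z_{\rm Maxwell}\sim T^{1/2}$ at fixed potential \cite{IT,IMT,KMRRT}. This is the width of the charge distribution: a small charge $Q$ raises the extremal Kerr mass by $Q^2/4r_0$, and $\int dQ\,e^{-Q^2/4r_0T}\propto T^{1/2}$. The Jacobian \eqref{jac} therefore cancels the last tower in \eqref{towers}, as expected for modes that are pure gauge in the throat. At fixed angular velocity we conclude that
\begin{equation}\label{final}
Z_{\text{1-loop}}(T,\Omega)\sim T^{3/2}\cdot T^{1/2}\cdot\frac{T^{1/2}}{T^{1/2}}=T^2\;.
\end{equation}

Passing to fixed spin requires a saddle-point integral over $\Omega/T$, of width $|T\,\partial J/\partial\Omega|^{-1/2}$. At extremality $J=1/4\Omega^2$, so $\partial J/\partial\Omega$ is finite and nonzero. The integral removes the rotational factor and leaves
\begin{equation}
Z(T,J)\sim T^{3/2}e^{S_0}\;,
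\end{equation}
with energy measured from the ground state. The correction found in \cite{KSST,RRT} is thus unchanged when the rotational and ghost zero modes are included, and no other normalizable zero mode is available to alter it. These estimates apply when $r_0T\ll1$ but $T$ is not exponentially small in $S_0$. The remaining bulk temperature dependence of the graviton determinant is contained in the Teukolsky and Maxwell factors of \eqref{general}.

\appendix
\section{Checks on Closed Manifolds}\label{app}

We compare \eqref{closed} with two results obtained in harmonic gauge.

\textbf{The spectrum on $S^2\times S^2$.} Take unit radii, so that $u=1$, $\xi=0$ and $s=4$. In harmonic gauge, the graviton and ghost operators both have eigenvalues $\ell_1(\ell_1+1)+\ell_2(\ell_2+1)-2$ (see e.g.\ \cite{VW}). Let $[p,q]$ equal one if $\ell_1\geq p$ and $\ell_2\geq q$, and zero otherwise. The number of symmetric tensor multiplets minus twice the number of vector multiplets is
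\begin{equation}
2[2,0]+2[0,2]+4[1,1]+2[0,0]-4[1,0]-4[0,1]\;.
\end{equation}
This equals $2$ when $\ell_1,\ell_2\geq2$ and vanishes when exactly one of them is at least $2$. The operator $2\Teu_2$ has the same eigenvalues, with $\ell_1,\ell_2\geq2$, so \eqref{closed} reproduces the infinite part of the spectrum exactly. Four multiplets remain. The multiplet $(1,1)$ gives the ninth power of a constant, in agreement with the index $\chi(K^{-1})=9$ that accompanies $c/4$. The multiplets $(1,0)$, $(0,1)$ and $(0,0)$ are the Killing vectors and the two radii, which belong to $Z_0$.

\textbf{The logarithmic divergence.} On an Einstein manifold of volume $V$ and Euler number $e$, the total heat kernel coefficient of the graviton and ghosts is \cite{CD}
\begin{equation}\label{cd}
a_{\rm grav}=\frac{106}{45}\,e-\frac{29}{40\pi^2}\Lambda^2V\;.
\end{equation}
For $2\Teu_2=-\nabla^2+\frac32s$ on $K^2$, the standard formula gives
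\begin{equation}
a_{\rm Teuk}=\frac{1}{16\pi^2}\int\!\sqrt\gamma\left(\frac{R_{abcd}R^{abcd}-R_{ab}R^{ab}}{180}+\frac89s^2-\frac13R_{ab}R^{ab}\right).
\end{equation}
We evaluate this using
\begin{equation}
\begin{gathered}
\int R_{abcd}R^{abcd}=32\pi^2e+\int(4R_{ab}R^{ab}-s^2)\;,\\
\int R_{ab}R^{ab}=\frac12\int s^2-8\pi^2c_1^2\;,\qquad \int s^2=48\pi^2c_1^2-8\Lambda^2V\;.
\end{gathered}
\end{equation}
The last identity follows from $|W_+|^2=s^2/24$, the conformal invariance of $\int|W_+|^2$, and the Gauss--Bonnet and signature formulas for $g$. The result for a complex field is
\begin{equation}
2a_{\rm Teuk}=\frac{e}{45}+\frac{14}{3}c_1^2-\frac{29}{40\pi^2}\Lambda^2V\;.
\end{equation}
The non-topological term agrees with \eqref{cd}, including on backgrounds where $u$ is not constant. The manifolds in question are del Pezzo surfaces, for which $c_1^2=12-e$, so
\begin{equation}
a_{\rm grav}-2a_{\rm Teuk}=7e-56=b_2-2\chi(T^{1,0})-2\chi(K^{-1})\;.
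\end{equation}
This integer is a sum of the indices that count the modes set aside in Section \ref{sec:action}. For $S^2\times S^2$ it equals $2-12-18$, matching the four multiplets above.

\begin{thebibliography}{99}
\bibitem{IT} L.~V.~Iliesiu and G.~J.~Turiaci, ``The statistical mechanics of near-extremal black holes,'' arXiv:2003.02860.
\bibitem{IMT} L.~V.~Iliesiu, S.~Murthy and G.~J.~Turiaci, ``Revisiting the logarithmic corrections to the black hole entropy,'' arXiv:2209.13608.
\bibitem{BS} N.~Banerjee and M.~Saha, ``Revisiting leading quantum corrections to near extremal black hole thermodynamics,'' arXiv:2303.12415.
\bibitem{KSST} D.~Kapec, A.~Sheta, A.~Strominger and C.~Toldo, ``Logarithmic corrections to Kerr thermodynamics,'' arXiv:2310.00848.
\bibitem{RRT} I.~Rakic, M.~Rangamani and G.~J.~Turiaci, ``Thermodynamics of the near-extremal Kerr spacetime,'' arXiv:2310.04532.
\bibitem{Sen} A.~Sen, ``Logarithmic corrections to rotating extremal black hole entropy in four and five dimensions,'' arXiv:1109.3706.
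\bibitem{MPRZ} S.~Maulik, L.~A.~Pando Zayas, A.~Ray and J.~Zhang, ``Universality in logarithmic temperature corrections to near-extremal rotating black hole thermodynamics in various dimensions,'' arXiv:2401.16507.
\bibitem{PZZ} L.~A.~Pando Zayas and J.~Zhang, ``A universality theorem for the quantum thermodynamics of near-extremal black holes,'' arXiv:2602.16767.
\bibitem{CL} P.~Cheng and Y.-Q.~Liu, ``Universal Lichnerowicz lifting of near-horizon soft modes,'' arXiv:2606.27308.
\bibitem{KMRRT} M.~Kolanowski, D.~Marolf, I.~Rakic, M.~Rangamani and G.~J.~Turiaci, ``Looking at extremal black holes from very far away,'' arXiv:2409.16248.
\bibitem{KLT} D.~Kapec, Y.~T.~A.~Law and C.~Toldo, ``Quasinormal corrections to near-extremal black hole thermodynamics,'' arXiv:2409.14928.
\bibitem{ABT} P.~Arnaudo, G.~Bonelli and A.~Tanzini, ``One-loop corrections to near extremal Kerr thermodynamics from semiclassical Virasoro blocks,'' arXiv:2412.16057.
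\bibitem{CDMR} A.~Cabo-Bizet, V.~Dimitrov, D.~Martelli and L.~Ruggeri, ``Projecting gravitational fluctuations onto near-horizon throats,'' arXiv:2608.00363.
\bibitem{BGS} N.~Banerjee, K.~Guha and M.~Saha, ``Logarithmic corrections to the entropy of near-extremal rotating black holes,'' arXiv:2609.01039.
\bibitem{Flaherty} E.~J.~Flaherty, \emph{Hermitian and K\"ahlerian Geometry in Relativity}, Springer (1976).
\bibitem{Derdzinski} A.~Derdzi\'nski, ``Self-dual K\"ahler manifolds and Einstein manifolds of dimension four,'' Compositio Math.\ \textbf{49} (1983) 405.
\bibitem{Araneda} B.~Araneda, ``Conformal invariance, complex structures, and the Teukolsky connection,'' arXiv:1805.11600.
\bibitem{AAD} L.~Andersson, B.~Araneda and M.~Dahl, ``Mode stability of Hermitian instantons,'' arXiv:2410.21210.
\bibitem{GKS} S.~R.~Green, K.~Krasnov and A.~Shaw, ``K\"ahler decoupling for Kerr perturbations,'' arXiv:2604.22424.
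\bibitem{AM} V.~Apostolov and G.~Maschler, ``Conformally K\"ahler, Einstein--Maxwell geometry,'' arXiv:1512.06391.
\bibitem{Lahdili} A.~Lahdili, ``Automorphisms and deformations of conformally K\"ahler, Einstein--Maxwell metrics,'' arXiv:1708.01507.
\bibitem{BO} O.~Biquard and T.~Ozuch, ``Instability of conformally K\"ahler, Einstein metrics,'' arXiv:2310.10109.
\bibitem{AAB} S.~Aksteiner, L.~Andersson and T.~B\"ackdahl, ``New identities for linearized gravity on the Kerr spacetime,'' arXiv:1601.06084.
\bibitem{Pestun} V.~Pestun, ``Localization of gauge theory on a four-sphere and supersymmetric Wilson loops,'' arXiv:0712.2824.
\bibitem{Schwarz} A.~S.~Schwarz, ``The partition function of a degenerate functional,'' Commun.\ Math.\ Phys.\ \textbf{67} (1979) 1.
\bibitem{DRS} O.~J.~C.~Dias, H.~S.~Reall and J.~E.~Santos, ``Kerr-CFT and gravitational perturbations,'' arXiv:0906.2380.
\bibitem{AHMR} A.~J.~Amsel, G.~T.~Horowitz, D.~Marolf and M.~M.~Roberts, ``No dynamics in the extremal Kerr throat,'' arXiv:0906.2376.
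\bibitem{CH} R.~Camporesi and A.~Higuchi, ``Spectral functions and zeta functions in hyperbolic spaces,'' J.\ Math.\ Phys.\ \textbf{35} (1994) 4217.
\bibitem{VW} M.~S.~Volkov and A.~Wipf, ``Black hole pair creation in de Sitter space: a complete one-loop analysis,'' arXiv:hep-th/0003081.
\bibitem{CD} S.~M.~Christensen and M.~J.~Duff, ``Quantizing gravity with a cosmological constant,'' Nucl.\ Phys.\ B \textbf{170} (1980) 480.
\end{thebibliography}

\end{document}
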